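\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Morb}{\Map_{\mathrm{orb}}}

\begin{document}

\title[Mapping Stacks and Geometric Hecke Operators]
{Infinite Product Decomposition of Mapping Stacks and the Relations among Geometric Hecke Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

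\begin{abstract}
Tamanoi decomposed the orbifold mapping spaces from a manifold into the symmetric products of a finite global quotient as an infinite product, whose factors are given by geometric Hecke operators. We prove the decomposition as an equivalence of stacks, for any connected differentiable stack as source and any stack as target, and we find the exact condition on the fundamental group under which it holds. We then answer Tamanoi's question about the relations among the Hecke operators. On tori of every dimension we determine all relations. On surfaces of higher genus the operators generate a free associative ring: no relation holds in infinitely many genera, and on a generic Riemann surface of fixed genus there is no conformal relation. On a compact manifold the operators commute if and only if every finite quotient of the fundamental group is abelian.
\end{abstract}
\maketitle

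\tableofcontents

\section{Introduction and summary of results}

The orbifold elliptic genera of symmetric products have a generating function which is an infinite product, and its logarithm is expressed by the classical Hecke operators \cite{DMVV,BL}. Tamanoi \cite{T} showed that both features are already present on the level of spaces. Let a finite group $G$ act on a manifold $M$, and let $\Sigma$ be a connected manifold with universal cover $\widetilde\Sigma$ and fundamental group $\Gamma$. Writing $\Map_\theta$ for $\theta$-equivariant maps, put
\begin{equation}\label{eq:orb}
\Morb(\Sigma,M/G)=\Bigl(\coprod_{\theta\in\Hom(\Gamma,G)}\Map_\theta(\widetilde\Sigma,M)\Bigr)\Big/G .
\end{equation}
Let $S_z(X)=\sum_k z^kSP^k(X)$, where sums of spaces are disjoint unions. The main theorem of \cite{T} is the decomposition
\begin{equation}\label{eq:tam}
\sum_{n\ge0}z^n\Morb\bigl(\Sigma,SP^n(M/G)\bigr)\cong\prod_{n\ge1}S_{z^n}\bigl((\T(n)\F)(\Sigma)\bigr),
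\end{equation}
where $\F=\Morb(-,M/G)$. The \emph{geometric Hecke operator} $\T(n)$ is defined on any functor $\F$ by
\begin{equation}\label{eq:hecke}
(\T(n)\F)(\Sigma)=\coprod_{[\Sigma'\to\Sigma],\ |\Sigma'/\Sigma|=n}\F(\Sigma')/\D(\Sigma'/\Sigma).
\end{equation}
The union is over isomorphism classes of connected $n$-sheeted coverings, and $\D$ denotes the deck group. Tamanoi proved that on a $2$-dimensional torus these operators satisfy the classical Hecke identity. He asked what their relations are on surfaces of higher genus and on tori of higher dimension.

In this paper we extend the decomposition to its full range and answer both questions. For the first task we replace \eqref{eq:orb} by the mapping stack $\Map(\Sigma,\X)$, which retains all automorphism groups. We write $\Sym^n\X=[\X^n/\Sn_n]$ and $\Sym_z\X=\sum_kz^k\Sym^k\X$.

\begin{TheoremA}[Product Decomposition of Mapping Stacks]
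Let $\Sigma$ be a connected differentiable stack, for example a manifold or an orbifold, with fundamental group $\Gamma$. Suppose that $\Gamma$ has only finitely many subgroups of each finite index. Then for every stack $\X$ on topological spaces there is an equivalence of graded stacks, natural in $\X$,
\begin{equation}\label{eq:A}
\sum_{n\ge0}z^n\Map(\Sigma,\Sym^n\X)\simeq\prod_{[\Sigma'\to\Sigma]}\Sym_{z^{|\Sigma'/\Sigma|}}\bigl[\Map(\Sigma',\X)/\D(\Sigma'/\Sigma)\bigr],
\end{equation}
where the product is over the isomorphism classes of connected finite coverings.

For every other $\Gamma$, the two sides are inequivalent when $\X$ is a point. For all $\Gamma$ and $\X$, they have equivalent groupoids of points over each locally connected space.
\end{TheoremA}

The hypothesis holds whenever $\Gamma$ is finitely generated. For $\X=[M/G]$, passing to coarse spaces gives \eqref{eq:tam}. The target may also be any orbifold, or the quotient stack of any action of a topological group. The negative statement does not conflict with \cite{T}, because \eqref{eq:orb} gives $\Hom(\Gamma,G)$ the discrete topology.

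Several cases were known. Loop spaces of symmetric products of global quotients are treated in \cite{WZ,LUX,Ga}. Invariants of the spaces of constant maps are treated in \cite{T2} for finite groups, and by Farsi and Seaton \cite{FS} for locally free actions of compact connected Lie groups. Bantay \cite{Ba} proved the corresponding identity for partition functions, and interpreted its terms as Hecke operators in higher genus. Our proof is short, and rests on the familiar description of maps into $\Sym^n\X$ by coverings (see for example \cite{Co}). The new points are the generality and the exact hypothesis.

Most of our work concerns the factors of the decomposition. Let $\R=\Z\langle t_2,t_3,\dots\rangle$ be the free associative ring, and put $t_1=1$. A word $w=t_{n_1}\cdots t_{n_k}$ with all $n_i\ge2$ has \emph{weight} $n_1\cdots n_k$, and it defines the operator $\T_w=\T(n_1)\circ\cdots\circ\T(n_k)$. For $r=\sum c_ww\in\R$ and a connected manifold $\Sigma$, consider the identity
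\begin{equation}\label{eq:rel}
\coprod_{c_w>0}c_w\cdot(\T_w\F)(\Sigma)\ \cong\ \coprod_{c_w<0}|c_w|\cdot(\T_w\F)(\Sigma).
\end{equation}
We call $r$ a \emph{topological relation} on $\Sigma$ if \eqref{eq:rel} holds for every functor $\F$, of either variance, from topological spaces to topological spaces. This is the setting of \cite{T}.

Both sides of \eqref{eq:rel} still make sense if $\F$ is defined only on the connected finite coverings of $\Sigma$ and their isomorphisms over $\Sigma$. If \eqref{eq:rel} holds for all such $\F$, we call $r$ a \emph{covering relation}. When $\Sigma$ is a Riemann surface, \emph{conformal relations} are defined in the same way, using functors on Riemann surfaces and biholomorphic maps. Covering relations are conformal, and both kinds are topological.

For a prime $p$, define elements $e_k(p)\in\R$ by
\[
\sum_{k\ge0}(-1)^ke_k(p)u^k=\Bigl(\sum_{j\ge0}t_{p^j}u^j\Bigr)^{-1}.
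\]

\begin{TheoremB}[All Relations on Tori]
On the $d$-dimensional torus, the topological relations and the covering relations coincide. They form the two-sided ideal $I_d\subset\R$ generated by
\[
t_mt_n-t_nt_m\ \ (\text{all }m,n),\qquad t_mt_n-t_{mn}\ \ ((m,n)=1),\qquad e_k(p)\ \ (p\text{ prime},\ k>d).
\]
The ring $\R/I_d$ is the polynomial ring on the $t_{p^k}$ with $p$ prime and $1\le k\le d$.
\end{TheoremB}

The algebra of lattices behind Theorem B is classical \cite{Tg,Mac}; we show that the geometric operators realize it faithfully. In higher genus the answer is the opposite one.

\begin{TheoremC}[Freeness in Higher Genus]
\textup{(i)} Let $0\ne r\in\R$. There are a prime $\ell$ and a number $x_0$ such that $r$ is not a topological relation on any compact connected surface with $\chi\le -x_0$. More precisely, let $\F=\Morb(-,\mathrm{pt}/G)$ with $G=\Z/\ell$. On each such surface the two sides of \eqref{eq:rel} are finite sets of different cardinalities. If all words in $r$ have the same weight, one may take $G$ trivial.

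\textup{(ii)} If $\pi_1(\Sigma)$ maps onto a free group of rank two, then $\Sigma$ has no nonzero covering relation. For each $g\ge2$, almost every compact Riemann surface of genus $g$ has no nonzero conformal relation.

\textup{(iii)} Every closed orientable surface of genus $g\ge2$ has nonzero topological relations. Hence $x_0$ in \textup{(i)} cannot be chosen independently of $r$.
\end{TheoremC}

Thus there is no Hecke identity of any form among the $\T(n)$ on the class of surfaces of genus at least two. The main step in (i) is an arithmetic fact: an iterated wreath product of symmetric groups is determined by its degree and its order. We do not list the accidental relations in (iii), nor do we decide whether special Riemann surfaces have conformal relations.

Finally, we determine the manifolds on which the two basic properties of classical Hecke operators survive.

\begin{TheoremD}[Multiplicativity and Commutativity]
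Let $\Sigma$ be a connected manifold whose fundamental group $\Gamma$ has only finitely many subgroups of each finite index. The following hold both for topological and for covering relations.

\textup{(i)} The elements $t_mt_n-t_{mn}$ are relations on $\Sigma$ for all coprime $m,n$ if and only if every finite quotient of $\Gamma$ is nilpotent.

\textup{(ii)} The elements $t_mt_n-t_nt_m$ are relations on $\Sigma$ for all $m,n$ if and only if every finite quotient of $\Gamma$ is abelian.
\end{TheoremD}

Section 2 contains the proof of Theorem A and a formula for arbitrary permutation groups. In section 3 we compute compositions of Hecke operators and extract numerical invariants from them. Theorems B, C and D are proved in sections 4, 5 and 6.

\section{Infinite product decomposition of mapping stacks}

A stack here is a stack in groupoids on topological spaces, with respect to open covers. As in \cite{No}, the mapping stack is defined by $\Map(\Sigma,\X)(T)=\Hom(\Sigma\times T,\X)$. We assume that $\Sigma$ is presented by a Lie groupoid $\G$ with connected orbit space, and we put $\Gamma=\pi_1(B\G)$.

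For a finite group $P$, we give $\Hom(\Gamma,P)$ the topology of pointwise convergence. It is a compact, totally disconnected Hausdorff space.

\begin{lem}\label{lem:bundles}
For every finite group $P$ we have $\Map(\Sigma,BP)\simeq[\Hom(\Gamma,P)/P]$.
\end{lem}

\begin{proof}
After pulling $\G$ back along a cover of its object space by balls, we may assume that the components of $\G_0$ are contractible. Let $\G_1$ and $\G_2$ be the manifolds of arrows and of composable pairs. A principal $P$-bundle on $\Sigma\times T$ is a bundle on $\G_0\times T$, together with an isomorphism between its two pullbacks to $\G_1\times T$ which satisfies the cocycle condition on $\G_2\times T$.

We use two facts. First, if $B$ is contractible, then every $P$-bundle on $B\times T$ is pulled back from $T$. This follows from unique homotopy lifting for coverings, which needs no hypothesis on $T$. Second, if $C$ is connected, then every isomorphism over $C\times T$ between bundles pulled back from $T$ comes from a unique isomorphism over $T$. Indeed, locally on $T$ it is a locally constant function $C\times T\to P$.

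It follows that a bundle on $\Sigma\times T$ is the same as a functor from a groupoid $\Pi$ to the groupoid of bundles on $T$. Here $\Pi$ has objects $\pi_0\G_0$, generators $\pi_0\G_1$, and one relation for each element of $\pi_0\G_2$. It is connected, and its vertex group is $\Gamma$ by van Kampen's theorem. So a bundle on $\Sigma\times T$ is a bundle on $T$ with an action of $\Gamma$ by automorphisms. In a local trivialization such an action is a continuous map to $\Hom(\Gamma,P)$, and a change of trivialization acts by conjugation.
\end{proof}

Let $P\subset\Sn_n$ be a permutation group on $\mathbf n=\{1,\dots,n\}$. A morphism from a space, or from a stack, $Y$ to $[\X^n/P]$ consists of a principal $P$-bundle $E\to Y$ and a morphism $E\times_P\mathbf n\to\X$. For $\X=[M/G]$ this stack is $[M^n/(G\wr P)]$.

Similarly, let a finite group $C$ act on a covering $\Sigma'\to\Sigma$ by automorphisms over $\Sigma$. A $T$-point of $[\Map(\Sigma',\X)/C]$ consists of a principal $C$-bundle $U\to T$ and a morphism $\Sigma'\times_CU\to\X$.

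For $\varphi\colon\Gamma\to P$, let $E_\varphi$ be the associated bundle on $\Sigma$. Put $\Sigma_\varphi=E_\varphi\times_P\mathbf n$, and let $C_P(\varphi)$ be the centralizer of the image of $\varphi$.

\begin{prop}\label{prop:perm}
If $\Hom(\Gamma,P)$ is finite, then, naturally in $\X$,
\begin{equation}\label{eq:perm}
\Map(\Sigma,[\X^n/P])\simeq\coprod_{(\varphi)\in\Hom(\Gamma,P)/P}\bigl[\Map(\Sigma_\varphi,\X)/C_P(\varphi)\bigr].
\end{equation}
Without the finiteness assumption, the equivalence holds on $T$-points for every locally connected $T$.
\end{prop}

\begin{proof}
A $T$-point of the left side is a $P$-bundle $E$ on $\Sigma\times T$ with a morphism $E\times_P\mathbf n\to\X$. By Lemma \ref{lem:bundles}, $E$ is given locally on $T$ by a continuous map to $\Hom(\Gamma,P)$. Under either assumption this map is locally constant. Hence $T$ is the disjoint union of open sets $T_{(\varphi)}$, over which $E$ is locally isomorphic to the pullback of $E_\varphi$.

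By the same lemma, the sheaf of automorphisms of this pullback is the constant sheaf $C_P(\varphi)$. Therefore $U\mapsto E_\varphi\times_{C_P(\varphi)}U$ is an equivalence from principal $C_P(\varphi)$-bundles on $T_{(\varphi)}$ to bundles of this local type. The associated $n$-sheeted covering is $\Sigma_\varphi\times_{C_P(\varphi)}U$. Adding the morphism to $\X$ gives \eqref{eq:perm}.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\Gamma$ has finitely many subgroups of each finite index, then only finitely many subgroups occur as kernels of homomorphisms to $\Sn_n$. So $\Hom(\Gamma,\Sn_n)$ is finite, and we may apply Proposition \ref{prop:perm} with $P=\Sn_n$.

A class $(\varphi)$ is an isomorphism class of $\Gamma$-sets with $n$ elements. It is determined by the multiplicities $k_H$ of the orbits $\Gamma/H$, where $H$ runs over the conjugacy classes of subgroups of finite index and $\sum k_H[\Gamma:H]=n$. Let $\Sigma_H$ be the connected covering belonging to $H$, and put $\D_H=\D(\Sigma_H/\Sigma)=N_\Gamma(H)/H$. Then $\Sigma_\varphi$ consists of $k_H$ copies of each $\Sigma_H$, and $C_{\Sn_n}(\varphi)=\prod_H\D_H\wr\Sn_{k_H}$.

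A principal $\D_H\wr\Sn_k$-bundle on $T$ is the same as a $k$-sheeted covering $T'\to T$ with a principal $\D_H$-bundle $U'\to T'$. Twisting $k$ copies of $\Sigma_H$ by this bundle gives $\Sigma_H\times_{\D_H}U'$. Consequently
\[
\bigl[\Map(\Sigma_\varphi,\X)/C_{\Sn_n}(\varphi)\bigr]\simeq\prod_H\Sym^{k_H}\bigl[\Map(\Sigma_H,\X)/\D_H\bigr].
\]
The union of these stacks over all $(k_H)$ is the coefficient of $z^n$ on the right of \eqref{eq:A}. This proves \eqref{eq:A}. For arbitrary $\Gamma$, the same argument proves the assertion about locally connected spaces.

Now let $\X$ be a point, and suppose that \eqref{eq:A} holds. In degree $n$ the right side is a disjoint union of classifying stacks of finite groups, so its coarse space is discrete. By Lemma \ref{lem:bundles}, the left side has the compact coarse space $\Hom(\Gamma,\Sn_n)/\Sn_n$. This space is therefore finite, and $\Gamma$ has finitely many subgroups of index $n$.
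\end{proof}

Let $\Sigma$ be a manifold satisfying the hypothesis of Theorem A, and let $G$ be finite. Lemma \ref{lem:bundles} and the exponential law identify $\Map(\Sigma,[M/G])$ with the quotient stack of $\coprod_\theta\Map_\theta(\widetilde\Sigma,M)$ by $G$. Its coarse space is \eqref{eq:orb}, and in this way \eqref{eq:A} refines \eqref{eq:tam}.

\section{Compositions of geometric Hecke operators}

From now on $\Sigma$ is a connected manifold. A homeomorphism $f\colon X\to Y$ turns a covering $\pi$ of $X$ into the covering $f\circ\pi$ of $Y$. This makes $\T(n)\F$ functorial for homeomorphisms, so the operators can be composed \cite[\S4]{T}.

Let $w=t_{n_1}\cdots t_{n_k}$, and put $N_i=n_1\cdots n_i$, $N_0=1$ and $N=N_k$. A \emph{flag of type $w$} is a chain of subgroups
\[
\HH=(\Gamma=H_0\supset H_1\supset\dots\supset H_k=K),\qquad[H_{i-1}:H_i]=n_i .
\]
Put $N_\Gamma(\HH)=\bigcap_iN_\Gamma(H_i)$ and $A(\HH)=N_\Gamma(\HH)/K$. The group $A(\HH)$ acts freely on $\Sigma_K$ by deck transformations. The conjugacy class of $\HH$ has $N/|A(\HH)|$ members.

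\begin{prop}\label{prop:flags}
With $[\HH]$ running over the conjugacy classes of flags of type $w$, we have
\begin{equation}\label{eq:flags}
(\T_w\F)(\Sigma)\cong\coprod_{[\HH]}\F(\Sigma_K)/A(\HH).
\end{equation}
\end{prop}

\begin{proof}
We use induction on $k$, and write $w=t_{n_1}w'$. Let $H$ have index $n_1$. The summands of $(\T_{w'}\F)(\Sigma_H)$ are indexed by the $H$-conjugacy classes of flags of type $w'$ in $H$. An element $\gamma\in N_\Gamma(H)$ acts on $\Sigma_H$, and lifts to isomorphisms $\Sigma_K\to\Sigma_{\gamma^{-1}K\gamma}$. So it permutes the summands by conjugating the flags.

The orbits correspond to the $\Gamma$-conjugacy classes of flags $\HH$ of type $w$ with $H_1$ conjugate to $H$. If $H_1=H$, the corresponding summand is $\F(\Sigma_K)/\bigl((N_\Gamma(\HH)\cap H)/K\bigr)$, and its stabilizer is $N_\Gamma(\HH)H$. Dividing by the stabilizer gives $\F(\Sigma_K)/A(\HH)$.
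\end{proof}

These spaces occur in the decomposition \eqref{eq:perm}. Consider the rooted tree in which each vertex of level $i-1$ has $n_i$ children, for $1\le i\le k$. Let $W_w\subset\Sn_N$ be its automorphism group, acting on the leaves. This is an iterated wreath product of symmetric groups, of order
\begin{equation}\label{eq:order}
b(w)=\prod_{i=1}^k(n_i!)^{N_{i-1}},
\end{equation}
and $[\X^N/W_w]=\Sym^{n_1}\cdots\Sym^{n_k}\X$. Conjugacy classes of transitive homomorphisms $\Gamma\to W_w$ correspond to conjugacy classes of flags, with centralizers $A(\HH)$. Thus $\T_w$ describes the transitive sectors of the mapping space into an iterated symmetric product.

The next proposition lets us read off the groups $A(\HH)$ from a topological relation.

\begin{prop}\label{prop:detect}
Suppose that $\Gamma$ has finitely many subgroups of each finite index, and let $r=\sum c_ww$ be a topological relation on $\Sigma$. Then for every finite group $Q$,
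\begin{equation}\label{eq:detect}
\sum_wc_w\cdot\#\{[\HH]\text{ of type }w\mid A(\HH)\cong Q\}=0 .
\end{equation}
If all words in $r$ have the same weight, then also
\begin{equation}\label{eq:count}
\sum_wc_w\cdot\#\{\text{flags of type }w\}=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\F(X)$ be the realization of the simplicial set whose $j$-simplices are the $(j+1)$-tuples of points of $X$. This is a functor on all topological spaces. If $X$ is nonempty, then $\F(X)$ is a contractible CW complex, and a group acting freely on $X$ permutes its cells freely. So the summand of $[\HH]$ in \eqref{eq:flags} is connected, with fundamental group $A(\HH)$. Counting the components with fundamental group $Q$ on both sides of \eqref{eq:rel} gives \eqref{eq:detect}. If the common weight is $N$, we multiply by $N/|Q|$ and sum over $Q$ to obtain \eqref{eq:count}.
\end{proof}

\section{Geometric Hecke operators on tori}

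Consider the integer valued functions on isomorphism classes of finite abelian groups, with the product
\[
(f*g)(A)=\sum_{B\subset A}f(A/B)\,g(B).
\]
They form a ring $\mathcal H$, essentially the Hall algebra \cite[Ch.~II]{Mac}, which is commutative by Pontryagin duality. Let $r\mapsto f_r$ be the ring homomorphism $\R\to\mathcal H$ sending $t_n$ to the characteristic function of the groups of order $n$. Then $f_w(A)$ is the number of flags of type $w$ in $A$ which end in the trivial subgroup.

Suppose that every finite quotient of $\Gamma$ is abelian. Then every subgroup of finite index is normal, and \eqref{eq:flags} becomes
\begin{equation}\label{eq:abelian}
(\T_w\F)(\Sigma)\cong\coprod_Kf_w(\Gamma/K)\cdot\bigl(\F(\Sigma_K)/(\Gamma/K)\bigr),
\end{equation}
where $K$ runs over the subgroups of finite index.

\begin{proof}[Proof of Theorem B]
Let $\Gamma=\Z^d$. Its finite quotients are the finite abelian groups with at most $d$ generators. This class is closed under subgroups and quotients, so restriction to it defines a quotient ring $\mathcal H_d$ of $\mathcal H$. If $f_r=0$ in $\mathcal H_d$, then $r$ is a covering relation by \eqref{eq:abelian}. If $r$ is a topological relation, then $f_r=0$ in $\mathcal H_d$ by \eqref{eq:detect}. It remains to show that the kernel of $\R\to\mathcal H_d$ is $I_d$.

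The kernel contains the commutators. It also contains $t_mt_n-t_{mn}$ for coprime $m,n$, since an abelian group of order $mn$ has exactly one subgroup of order $n$.

Let $\varepsilon_{p,k}$ be the characteristic function of $(\Z/p)^k$. If $A$ has order $p^j>1$ and rank $s$, then
\[
\sum_{k=0}^j(-1)^kp^{\binom k2}\bigl(f_{t_{p^{j-k}}}*\varepsilon_{p,k}\bigr)(A)
=\sum_{k=0}^s(-1)^kp^{\binom k2}\binom sk_{\!p}=\prod_{i=0}^{s-1}(1-p^i)=0
\]
by Gauss's binomial formula. Comparing with the definition of $e_k(p)$, we obtain
\begin{equation}\label{eq:ek}
f_{e_k(p)}=p^{\binom k2}\varepsilon_{p,k}.
\end{equation}
This vanishes in $\mathcal H_d$ for $k>d$. So $I_d$ lies in the kernel.

The element $e_k(p)$ equals $\pm t_{p^k}$ plus a polynomial in the $t_{p^j}$ with $j<k$. Hence the commutative ring $\R/I_d$ is generated by the $e_k(p)$ with $1\le k\le d$, or equally by the $t_{p^k}$ with $1\le k\le d$. By \eqref{eq:ek}, it now suffices to show that the $\varepsilon_{p,k}$ with $1\le k\le d$ are algebraically independent in $\mathcal H_d$. We recall the standard triangularity argument.

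A monomial in these elements has the form $\varepsilon_\lambda=\prod_p\varepsilon_{p,\lambda_1(p)}*\varepsilon_{p,\lambda_2(p)}*\cdots$. Here each $\lambda(p)$ is a partition with parts at most $d$, and almost all of them are empty. The groups with at most $d$ generators are indexed by the same data: the group $A^\mu$ has $p$-primary parts $A_p$ with $|p^{i-1}A_p/p^iA_p|=p^{\mu_i(p)}$.

The number $\varepsilon_\lambda(A^\mu)$ counts the choices, for each $p$, of a chain $A_p=B_0\supset B_1\supset\cdots\supset0$ with $B_{i-1}/B_i\cong(\Z/p)^{\lambda_i(p)}$. Any such chain has $B_i\supset p^iA_p$. So $\varepsilon_\lambda(A^\mu)=0$ unless $\mu(p)$ has the same size as $\lambda(p)$ and dominates it, for every $p$. For $\mu=\lambda$ the only chain is $B_i=p^iA_p$. The matrix $\bigl(\varepsilon_\lambda(A^\mu)\bigr)$ is therefore unitriangular, and the monomials are linearly independent.
\end{proof}

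Let $\mathbb R_k(p)$ be the part of $\T(p^k)$ coming from the coverings with deck group $(\Z/p)^k$. By \eqref{eq:ek}, on the $d$-torus we have Tamagawa's Euler product \cite{Tg} in the geometric form
\[
\sum_{n\ge1}\frac{\T(n)}{n^s}=\prod_p\Bigl(\sum_{k=0}^d(-1)^kp^{\binom k2}\,\mathbb R_k(p)\,p^{-ks}\Bigr)^{-1}.
\]
The case $d=2$ is the Euler product of \cite{T}.

\section{Geometric Hecke operators on surfaces of higher genus}

All coverings of a given degree of a closed orientable surface are homeomorphic, so a topological functor cannot tell them apart. To prove Theorem C(i) we compare growth rates instead. We first need to know that the numbers \eqref{eq:order} separate words.

Besides Bertrand's postulate, we use a theorem of Hanson \cite{Ha}: \emph{for $j\ge2$, a product of $j$ consecutive integers greater than $j$ has a prime factor greater than $3j/2$, unless it is $3\cdot4$, $8\cdot9$ or $6\cdot7\cdot8\cdot9\cdot10$.}

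\begin{prop}\label{prop:order}
A word $w$ is determined by its weight $N$ and the number $b(w)$.
\end{prop}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. For a prime $q$, let $v_q$ be the $q$-adic valuation and $\sigma_q$ the sum of the digits in base $q$. Legendre's formula reads $(q-1)v_q(n!)=n-\sigma_q(n)$. Put
\[
\tau_q=1-\frac{(q-1)\,v_q(b(w))}{N}.
\]
Write $w=w't_n$ and $L=N/n$, so that $b(w)=b(w')(n!)^L$. Since $W_{w'}\subset\Sn_L$, the number $\delta=(q-1)v_q(b(w'))$ satisfies $0\le\delta\le L-1$. We have $n\tau_q=\sigma_q(n)-\delta/L$. Hence $\tau_q>0$ and $\sigma_q(n)=\lceil n\tau_q\rceil$.

Suppose that a second word has the same $N$ and $b$, and ends in $t_m$. If $m=n$, we delete the last letters and apply induction. Otherwise we may assume that $n<m$, and we have
\begin{equation}\label{eq:digits}
\sigma_q(n)=\lceil n\tau_q\rceil,\qquad\sigma_q(m)=\lceil m\tau_q\rceil\qquad\text{for every prime }q.
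\end{equation}

First let $q$ be the largest prime not exceeding $m$. Then $q\ge3$, and $m\le2q-2$. (For $q=3$ this is clear. For $q>3$, Bertrand's postulate gives a prime strictly between $q$ and $2q-2$.) Thus $\sigma_q(m)=m-q+1\le m/2$. If $q>n$, then $\sigma_q(n)=n$, and \eqref{eq:digits} gives $\tau_q>1-1/n\ge1/2$ and $\sigma_q(m)>m/2$, a contradiction. So $q\le n$. Consequently none of $n+1,\dots,m$ is prime, and $j=m-n$ is less than $n$.

Next, \eqref{eq:digits} shows that $\sigma_q(m)\ge\sigma_q(n)$ for every prime $q$. By Legendre's formula this means that
\begin{equation}\label{eq:smooth}
(q-1)\,v_q\bigl((n+1)\cdots(n+j)\bigr)\le j\qquad\text{for every prime }q.
\end{equation}
If $j=1$, this forces $m\le2$, which is false. If $j\ge2$, a prime factor $q>3j/2\ge j+1$ would contradict \eqref{eq:smooth}. So the product is one of Hanson's exceptions. Two of these have a prime among their terms, and $8\cdot9$ violates \eqref{eq:smooth} for $q=2$. This contradiction completes the proof.
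\end{proof}

The weight cannot be omitted, since $b(t_3t_3t_2t_2)=b(t_2t_2t_4t_2)=2^{31}3^4$.

For a compact connected surface $\Sigma$, put $x=-\chi(\Sigma)$. We write $a\asymp a'$ if $a/a'$ lies between two positive constants, independent of $\Sigma$, for all $\Sigma$ with $x$ sufficiently large. Exact formulas for the numbers of subgroups of surface groups are known \cite{Me}, but the following estimate is enough.

\begin{lem}\label{lem:growth}
For fixed $w$, the number of flags of type $w$ in $\pi_1(\Sigma)$ is $\asymp b(w)^x$.
\end{lem}

\begin{proof}
A subgroup of index $N_{i-1}$ belongs to a surface with $-\chi=N_{i-1}x$. By \eqref{eq:order}, it is therefore enough to treat $w=t_n$. The number of subgroups of index $n$ is the number of transitive homomorphisms $\Gamma\to\Sn_n$ divided by $(n-1)!$. Since $\Gamma$ has at most $x+2$ generators, there are at most $(n!)^{x+2}$ homomorphisms.

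If $\Sigma$ has boundary, then $\Gamma$ is free of rank $x+1$. Sending the first generator to an $n$-cycle gives $(n!)^x$ transitive homomorphisms.

If $\Sigma$ is closed, then $\Gamma$ has $x+2$ generators and one relator, which is a product of commutators or of squares. Choose $c$ so that every product of commutators in $\Sn_n$ is a product of $c$ commutators, and likewise for squares. Send the first generator to an $n$-cycle, and choose the images of all other generators except the last $2c$ freely. The last $2c$ images can then be chosen to satisfy the relation. This gives at least $(n!)^{x+1-2c}$ transitive homomorphisms.
\end{proof}

For Theorem C(ii) we need coverings with exactly prescribed intermediate coverings.

\begin{lem}\label{lem:chain}
Let $\Gamma$ map onto a free group of rank two. For every word $w$ there is a subgroup $K_w$ such that the subgroups containing $K_w$ form a single flag, of type $w$.
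\end{lem}

\begin{proof}
The empty word is trivial, so let $k\ge1$. The subgroups containing a point stabilizer of a transitive action correspond to the invariant partitions. The partitions of $\Z/N$ invariant under $\alpha\colon y\mapsto y+1$ are the congruences modulo the divisors $d$ of $N$. It suffices to find a permutation $\beta$ which preserves the congruence modulo $d$ exactly when $d\in\{N_0,\dots,N_k\}$. We then let $\Gamma$ act through $\alpha$ and $\beta$, and take for $K_w$ the stabilizer of $0$.

Write $y=\sum_{i=1}^ky_iN_{i-1}$ with digits $0\le y_i<n_i$, and define $\beta$ as follows.
\begin{itemize}
\item If $n_1\ge4$ and $y_1\in\{2,3\}$, exchange these two values of $y_1$.
\item If $2\le i\le k$, $y_1=\dots=y_{i-2}=0$, $y_{i-1}=1$ and $y_i\in\{0,1\}$, exchange these two values of $y_i$.
\end{itemize}
These cases are disjoint, and $\beta$ fixes all other points. The first $i$ digits of $\beta(y)$ depend only on those of $y$. So $\beta$ preserves the congruence modulo $N_i$, and induces a permutation $\beta_i$ of $\Z/N_i$.

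Let $\Delta$ be the set of divisors of $N$ whose congruence is preserved by $\beta$. It is closed under greatest common divisors, since the join of two invariant partitions is invariant. We prove by induction on $i$ that the divisors of $N_i$ in $\Delta$ are $N_0,\dots,N_i$.

Let $i=1$. If $n_1\le3$, there is nothing to prove. Otherwise $\beta_1$ is the transposition $(2\ 3)$. For a divisor $1<d<n_1$ it fixes $2+d$ and sends $2$ to $3$, so $d\notin\Delta$.

Let $i\ge2$, and put $L=N_{i-1}$ and $y=N_{i-2}$. Then $\beta_i(y)=y+L$. Suppose that $d\in\Delta$ is a proper divisor of $N_i$ which does not divide $L$. Since $y\not\equiv y+L\pmod d$, no point of $\Z/N_i$ congruent to $y$ modulo $d$ is fixed by $\beta_i$. By induction, $\gcd(d,L)=N_j$ for some $j\le i-1$.

If $j=i-1$, then $y+d$ has $i$-th digit $d/L\ge2$ and the same earlier digits as $y$, so it is fixed by $\beta_i$. If $j\le i-2$, then $\gcd(d,L)$ divides $y$, so some point congruent to $y$ modulo $d$ is divisible by $L$. Its first $i-1$ digits vanish, so it is fixed by $\beta_i$. Both cases give a contradiction.
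\end{proof}

\begin{proof}[Proof of Theorem C]
(i) Choose a prime $\ell$ larger than every $n$ such that $t_n$ occurs in $r$. The functor in question is $\F(\Sigma)=\Hom(\pi_1\Sigma,\Z/\ell)$. If $K$ has index $N$, then $\F(\Sigma_K)$ has $\ell^{Nx+1}$ or $\ell^{Nx+2}$ elements. In \eqref{eq:flags}, both the order of $A(\HH)$ and the size of the conjugacy class of $\HH$ are at most $N$. Lemma \ref{lem:growth} therefore gives
\[
\bigl|(\T_w\F)(\Sigma)\bigr|\asymp\bigl(\ell^Nb(w)\bigr)^x
\]
for a word $w$ of weight $N$.

For the words in $r$, the number $b(w)$ is prime to $\ell$. So $\ell^Nb(w)$ determines $N$ and $b(w)$, and hence determines $w$ by Proposition \ref{prop:order}. The word with the largest value of $\ell^Nb(w)$ thus dominates the sum $\sum c_w|(\T_w\F)(\Sigma)|$, which is nonzero for all large $x$. If all words have the same weight, the numbers $b(w)$ are already distinct, and the argument works with $\ell$ replaced by $1$.

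(ii) Let $r\ne0$, and choose a word $w$ of least length with $c_w\ne0$. Every flag ending in $K_w$ is obtained by deleting terms from the flag of Lemma \ref{lem:chain}. So its type is either $w$ or a shorter word. Let $\F$ take the value one point on the coverings isomorphic to $\Sigma_{K_w}$, and the empty set on all others. By \eqref{eq:flags}, $(\T_w\F)(\Sigma)$ is nonempty, while $(\T_v\F)(\Sigma)$ is empty for every other word $v$ in $r$. Exactly one side of \eqref{eq:rel} is empty, so $r$ is not a covering relation.

Next let $\Sigma=\mathbb H/\Gamma$ be a compact Riemann surface of genus $g\ge2$. Then $\Gamma$ maps onto a free group of rank two. Suppose that $\Gamma$ is normal in its commensurator $\Lambda\subset PSL_2(\mathbb R)$. If $\Sigma_K$ is biholomorphic to $\Sigma_{K_w}$, then $K$ and $K_w$ are conjugate by an element of $\Lambda$. This element normalizes $\Gamma$, so the subgroups of $\Gamma$ containing $K$ again form a single flag of type $w$. The argument above now applies to the functor which is a point on Riemann surfaces biholomorphic to $\Sigma_{K_w}$ and empty otherwise. Hence $\Sigma$ has no nonzero conformal relation.

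It remains to see that $\Gamma$ is normal in $\Lambda$ for almost every $\Sigma$; compare \cite{Gr}. There are only countably many arithmetic surfaces. For all others, $j=[\Lambda:\Gamma]$ is finite by Margulis's commensurator theorem \cite[Ch.~IX]{Mar}. Suppose that $j\ge3$, and that $\mathbb H/\Lambda$ has genus $h$ and $s$ cone points. The Riemann--Hurwitz formula gives $2h-2+s/2\le(2g-2)/j$. So the Teichm\"uller space of $\Lambda$ has dimension
\[
3h-3+s\le\tfrac13(4g-4)+1<3g-3 .
\]
There are countably many topological types of inclusions $\Gamma\subset\Lambda$. The surfaces with $j\ge3$ thus form a set of measure zero in the moduli space. For $j\le2$ the subgroup $\Gamma$ is normal.

(iii) Take $N=255=3\cdot5\cdot17$. There are $13$ words of this weight. For a flag $\HH$ of any of these types, the order $a$ of $A(\HH)$ divides $255$, so $A(\HH)$ is cyclic by Sylow's theorems. The quotient $\Sigma_K/A(\HH)$ is a covering of $\Sigma$ of degree $255/a$, so its genus $h$ depends only on $a$.

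Any two surjections from the fundamental group of this quotient to $\Z/a$ differ by a homeomorphism \cite{Ni}. Indeed, the mapping class group maps onto $Sp_{2h}(\Z)$, which is transitive on the elements of order $a$ in $(\Z/a)^{2h}$. Hence the pair $(\Sigma_K,A(\HH))$ is determined up to homeomorphism by $a$, and so is $\F(\Sigma_K)/A(\HH)$ for every topological functor $\F$.

There are $8$ possible values of $a$. By \eqref{eq:flags}, the $13$ spaces $(\T_w\F)(\Sigma)$ are disjoint unions of copies of the same $8$ spaces, with multiplicities independent of $\F$. This gives at least $5$ linearly independent topological relations.
\end{proof}

\section{Multiplicativity and commutativity of geometric Hecke operators}

For a finite group $Q$, let $\nu_Q(m)$ be the number of its normal subgroups of index $m$. We call $Q$ \emph{balanced} if $\nu_Q(m)=\nu_Q(n)$ whenever $mn=|Q|$.

\begin{lem}\label{lem:balanced}
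Suppose that every quotient of a finite group $Q$, including $Q$ itself, is balanced. Then $Q=Z\times[Q,Q]$, where $Z$ is abelian and $[Q,Q]$ has no abelian composition factor.
\end{lem}

\begin{proof}
For a balanced group $R$, put
\[
D_R(s)=\sum_{B\lhd R}|B|^s=\sum_{B\lhd R}[R:B]^s .
\]
Let $R$ be a quotient of $Q$ with a unique minimal normal subgroup $L$, and put $a=|L|$. Every nontrivial normal subgroup of $R$ contains $L$. The two expressions for $D_R$ therefore give
\[
D_R(s)=1+a^sD_{R/L}(s)=|R|^s+D_{R/L}(s).
\]
For $s<0$ it follows that $D_{R/L}(s)=(1-|R|^s)\sum_{i\ge0}a^{is}$. The left side is a finite Dirichlet series, so $|R|=a^j$ for some $j$, and $D_R(s)=\sum_{i=0}^ja^{is}$. In other words, $R$ has exactly one normal subgroup of each of the orders $1,a,\dots,a^j$, and no others.

If $a$ is a power of a prime $p$, then $R$ is a $p$-group with only one subgroup of index $p$, so it is cyclic. Otherwise no chief factor of $R$ has prime power order, so $R$ has no abelian composition factor.

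The kernels of the quotient maps $Q\to R$ of this kind have trivial intersection. Indeed, a normal subgroup maximal among those not containing a given element $\ne1$ is such a kernel. Let $Z$ be the intersection of the kernels for which $R$ is not cyclic. The other kernels contain $[Q,Q]$, so $Z\cap[Q,Q]=1$, and $Z$ is central.

For normal subgroups $B_1$ and $B_2$, the group $Q/(B_1\cap B_2)$ is an extension of $Q/B_1$ by a normal subgroup of $Q/B_2$. By induction on the number of kernels, $Q/Z$ has no abelian composition factor. In particular it is perfect, so $Q=Z\times[Q,Q]$ and $[Q,Q]\cong Q/Z$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $Q$ be a finite quotient of $\Gamma$, of order $mn$ with $m,n\ge2$. Let $\kappa>0$ be the number of normal subgroups $K$ with $\Gamma/K\cong Q$. A flag of weight $mn$ with $A(\HH)\cong Q$ consists of normal subgroups. The number of such flags is therefore
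\begin{equation}\label{eq:normal}
\kappa\,\nu_Q(m)\ \text{ for the type }t_mt_n,\qquad\kappa\ \text{ for the type }t_{mn}.
\end{equation}

(i) Suppose that the elements $t_mt_n-t_{mn}$ with $(m,n)=1$ are topological relations. By \eqref{eq:detect} and \eqref{eq:normal}, $\nu_Q(m)=1$ for every coprime factorization $|Q|=mn$. So all Sylow subgroups of $Q$ are normal, and $Q$ is nilpotent.

Conversely, suppose that all finite quotients are nilpotent, and let $K$ have index $mn$ with $(m,n)=1$. Every subgroup of a finite nilpotent group is the product of its intersections with the Sylow subgroups. Hence exactly one subgroup $H$ of index $m$ contains $K$. By uniqueness, $N_\Gamma(K)$ normalizes $H$. The two unions \eqref{eq:flags} for $t_mt_n$ and $t_{mn}$ therefore have the same summands, and $t_mt_n-t_{mn}$ is a covering relation.

(ii) If all finite quotients are abelian, the commutators are covering relations by \eqref{eq:abelian} and the commutativity of $\mathcal H$.

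Conversely, suppose that all the commutators are topological relations. By \eqref{eq:detect} and \eqref{eq:normal}, every finite quotient $Q$ of $\Gamma$ is balanced. So it has the form $Z\times[Q,Q]$ of Lemma \ref{lem:balanced}. Assume that some $Q$ is not abelian. Let $p$ be the least prime dividing the order of $[Q,Q]$ for some finite quotient $Q$.

Every subgroup of index $p$ in $\Gamma$ is normal. To see this, let $Q\subset\Sn_p$ be the image of the action on its cosets. If $[Q,Q]$ were nontrivial, its order would have at least two prime factors, one of them less than $p$. So $Q$ is abelian.

For $K$ of finite index, let $\alpha(K)$ be the number of subgroups $H\supset K$ with $[\Gamma:H]=p$. Let $\beta(K)$ be the number with $[H:K]=p$. We claim that $\alpha(K)\le\beta(K)$.

Let $Q=Z\times[Q,Q]$ be the quotient of $\Gamma$ by the normal core of $K$, and let $\overline K$ be the image of $K$. Then $\alpha(K)$ is the number of subgroups of index $p$ in $Q/\overline K[Q,Q]$. This group is a quotient of the abelian group $B=Z\overline K/\overline K$. So $\alpha(K)$ is at most the number of subgroups of index $p$ in $B$. By duality this is the number of subgroups of order $p$ in $B$, which is at most $\beta(K)$.

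Now choose $Q$ so that $[Q,Q]$ has order $pn$; then $n\ge2$. Let $K_0$ be the kernel of $\Gamma\to Q/Z\cong[Q,Q]$. Since $\Gamma/K_0$ is perfect, $\alpha(K_0)=0$, whereas $\beta(K_0)>0$ by Cauchy's theorem. Summing over all $K$ of index $pn$, we obtain
\[
\#\{\text{flags of type }t_pt_n\}=\sum_K\alpha(K)<\sum_K\beta(K)=\#\{\text{flags of type }t_nt_p\}.
\]
This contradicts \eqref{eq:count} for the relation $t_pt_n-t_nt_p$. Hence every finite quotient of $\Gamma$ is abelian.
\end{proof}

\begin{thebibliography}{DMVV}

\bibitem{Ba} P.~Bantay, \emph{Symmetric products, permutation orbifolds and discrete torsion}, arXiv:hep-th/0004025.

\bibitem{BL} L.~Borisov and A.~Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. 116 (2003), 319--351.

\bibitem{Co} K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006), 561--601.

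\bibitem{DMVV} R.~Dijkgraaf, G.~Moore, E.~Verlinde and H.~Verlinde, \emph{Elliptic genera of symmetric products and second quantized strings}, Comm. Math. Phys. 185 (1997), 197--209.

\bibitem{FS} C.~Farsi and C.~Seaton, \emph{Functional equations for orbifold wreath products}, arXiv:1007.2402.

\bibitem{Ga} N.~Ganter, \emph{Stringy power operations in Tate K-theory}, arXiv:math/0701565.

\bibitem{Gr} L.~Greenberg, \emph{Maximal Fuchsian groups}, Bull. Amer. Math. Soc. 69 (1963), 569--573.

\bibitem{Ha} D.~Hanson, \emph{On a theorem of Sylvester and Schur}, Canad. Math. Bull. 16 (1973), 195--199.

\bibitem{LUX} E.~Lupercio, B.~Uribe and M.~A.~Xicot\'encatl, \emph{The loop orbifold of the symmetric product}, arXiv:math/0606573.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mar} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer-Verlag, 1991.

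\bibitem{Me} A.~D.~Mednykh, \emph{On the number of subgroups in the fundamental group of a closed surface}, Comm. Algebra 16 (1988), 2137--2148.

\bibitem{Ni} J.~Nielsen, \emph{Die Struktur periodischer Transformationen von Fl\"achen}, Danske Vid. Selsk. Mat.-Fys. Medd. 15 (1937), 1--77.

\bibitem{No} B.~Noohi, \emph{Mapping stacks of topological stacks}, arXiv:0809.2373.

\bibitem{Tg} T.~Tamagawa, \emph{On the $\zeta$-functions of a division algebra}, Ann. of Math. 77 (1963), 387--405.

\bibitem{T2} H.~Tamanoi, \emph{Generalized orbifold Euler characteristics of symmetric orbifolds and covering spaces}, Algebr. Geom. Topol. 3 (2003), 791--856.

\bibitem{T} H.~Tamanoi, \emph{Infinite product decomposition of orbifold mapping spaces}, arXiv:0706.0932.

\bibitem{WZ} W.~Wang and J.~Zhou, \emph{Orbifold Hodge numbers of the wreath product orbifolds}, J. Geom. Phys. 38 (2001), 153--170.

\end{thebibliography}
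\end{document}
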